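\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Leb}{\mathcal L}
\newcommand{\Nb}{\mathcal N^+}
\newcommand{\Sac}{\Sigma_{\rm ac}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Stability of the Absolutely Continuous Spectrum on Tree Graphs:\\
A Short Proof by Harmonic Conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the operators $H_\lambda(\omega)=T+U+\lambda V(\omega)$ on a regular rooted tree, where $T$ is the adjacency matrix, $U$ is radially periodic, and the random potential $V(\omega)$ is stationary, log-integrable and weakly correlated. Aizenman, Sims and Warzel proved that the absolutely continuous (ac) spectrum is continuous at $\lambda=0$ in Lebesgue measure, and the ac spectral density in $L^1$. We give a short, self-contained proof of their theorem in its full generality. The new step is to recover the phases of the forward resolvents from their moduli by harmonic conjugation. This makes it unnecessary to construct or classify limiting distributions.
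\end{abstract}

\section{Introduction}

Our aim is to give an elementary derivation of the theorem of Aizenman, Sims and Warzel~\cite{ASW} on the persistence of ac spectrum on trees under weak homogeneous disorder.

In one dimension an iid potential of any strength destroys the ac spectrum~\cite{CL}. The same happens on a tree if a single iid variable is attached to each sphere around the root. Stability therefore requires some decorrelation between the branches. The theorem says that very little of it is enough.

\subsection{Statement of the result}

Let $\T$ be the rooted tree in which every vertex $x$ has a set $\Nb_x$ of $K\ge2$ forward neighbors. We write $0$ for the root, $|x|$ for the distance from $x$ to the root, and $\T_x$ for the forward subtree rooted at $x$. On $\ell^2(\T)$ consider
\begin{equation}
H_\lambda(\omega):=T+U+\lambda V(\omega),\qquad \lambda\in\R,
\end{equation}
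with the following ingredients.
\begin{enumerate}
\item $T$ is the adjacency operator.
\item $U$ multiplies by $U_x=u_{|x|}$, where $(u_n)$ is a real sequence of period $\tau$.
\item $V(\omega)$ multiplies by $V_x=\omega_x$, where $\omega\in\Omega:=\R^\T$ has distribution $\P$. Expectation is denoted by $\E$.
\end{enumerate}
As $T+U$ is bounded, $H_\lambda(\omega)$ is self-adjoint on the domain of $\lambda V(\omega)$. Under the assumptions {\bf A1}--{\bf A3} listed below, its ac spectrum is almost surely equal to a non-random set $\Sac(\lambda)$; see Appendix~\ref{app:nonrandom}. Lebesgue measure is denoted by $\Leb$.

\begin{theorem}[{\cite[Theorem 1.1]{ASW}}]\label{thm:main}
Assume {\bf A1}, {\bf A2} and {\bf A3}, and set
\[
\rho_\lambda(E,\omega):=\Im\,\langle\delta_0,(H_\lambda(\omega)-E-i0)^{-1}\delta_0\rangle .
\]
\begin{enumerate}
\item For every Borel set $I\subseteq\Sac(0)$,
\begin{equation}\label{eq:main1}
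\lim_{\lambda\to0}\Leb[I\cap\Sac(\lambda)]=\Leb[I].
\end{equation}
\item For every closed set $I\subseteq\Sac(0)$ in which $H_0$ has no singular spectrum,
\begin{equation}\label{eq:main2}
\lim_{\lambda\to0}\int_I\E\,\big|\rho_\lambda(E,\cdot)-\rho_0(E)\big|\,dE=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{The assumptions}

\begin{itemize}
\item[{\bf A1}] \emph{Stationarity.} If $s$ is an isomorphism of $\T$ onto one of its forward subtrees, then $(\omega_{sx})_{x\in\T}$ again has distribution $\P$.
\item[{\bf A2}] \emph{Logarithmic moment.} $\E\log(1+|V_x|)<\infty$ for all $x$.
\item[{\bf A3}] \emph{Weak correlation.} There is $\kappa\in(0,1]$ such that
\[
\E[FG]\ge\kappa\,\E[F]\,\E[G]
\]
whenever $v\ne v'$ are forward neighbors of the same vertex, and $F,G\ge0$ are bounded measurable functions of the potential on $\T_v$ and on $\T_{v'}$, respectively.
\end{itemize}
These conditions allow singular single-site distributions. They also allow $V_x$ to depend on the potential in the future of $x$.

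\subsection{Relation with earlier work}

For $U=0$ and iid potentials, ac spectrum at weak disorder was first established by Klein~\cite{Klein}, who also showed that it is pure. A proof by hyperbolic geometry was found by Froese, Hasler and Spitzer~\cite{FHS}, developed in~\cite{KLW,DS}, and recently given a short form by Jak\v si\'c and Last~\cite{JL}. These arguments use independence of the branches and power moments of the potential, so they do not cover Theorem~\ref{thm:main}. Neither does the resonance method of~\cite{AW}, which treats iid potentials with a density.

The works closest to ours are \cite{ASW} itself and the note of Jak\v si\'c, Last and Warzel~\cite{JLW}. From \cite{ASW} we take the overall strategy: a Lyapunov exponent controls the fluctuations of the imaginary parts of the forward resolvents, and through them those of the moduli, and the limit is identified as a fixed point of the free recursion. The final passage to $L^1$ is also as in~\cite{ASW}. The note~\cite{JLW} proves the existence of some ac spectrum for $U=0$ and iid potentials with a density. It shows that convergence of ratios in probability can replace the quantitative fluctuation bounds of~\cite{ASW}, and it contains the case $c=0$ of our Lemma~\ref{lem:harm}, with essentially the same proof.

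Both papers then meet the same obstacle: the imaginary part and the modulus determine a complex number only up to the sign of its real part. Both overcome it by extracting limiting distributions, passing the recursion to the limit, and counting the possible values of a sum of $K$ two-valued random variables. In the generality of Theorem~\ref{thm:main}, this is carried out in \cite[Section~5]{ASW} with fractional-moment bounds for tightness, weak limits of measures on $I\times\C^\T$, and their conditioning on the energy.

Our contribution is to replace this part by Proposition~\ref{prop:phase}, whose proof takes a few lines. The device used there, averaging the square of a holomorphic function, comes from the classical proof of the $L^2$ bound for conjugate functions, cf.~\cite[Chapter~4]{Duren}. The resulting argument needs no limiting distributions. It also does without the relative widths, the strengthened Jensen inequality and the Kotani theory employed in~\cite{ASW}. We quote no result from the papers above, only textbook facts on self-adjoint operators, harmonic functions and measures~\cite{CL,Duren,Teschl}.

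\section{The forward resolvents}

\subsection{Basic properties}

For $z$ in the upper half-plane $\C^+$ let
\[
\Gamma_x=\Gamma_x(\lambda,z,\omega):=\big\langle\delta_x,(H^{\T_x}_\lambda(\omega)-z)^{-1}\delta_x\big\rangle ,
\]
where $H_\lambda^{\T_x}$ is the restriction of $H_\lambda$ to $\ell^2(\T_x)$. As a function of $z$ this is the Stieltjes transform of a probability measure. Thus it maps $\C^+$ holomorphically into $\C^+$, obeys $|\Gamma_x|\le1/\Im z$, and has finite boundary values at almost every real $E$. The ac part of the measure has density $\pi^{-1}\Im\Gamma_x(\lambda,E+i0,\omega)$.

The Schur complement formula gives the familiar recursion~\cite{AAT} and its imaginary part:
\begin{align}
\Gamma_x&=\Big(u_{|x|}+\lambda V_x-z-\sum_{y\in\Nb_x}\Gamma_y\Big)^{-1},\label{eq:rec}\\
\Im\Gamma_x&=|\Gamma_x|^2\Big(\Im z+\sum_{y\in\Nb_x}\Im\Gamma_y\Big).\label{eq:imrec}
\end{align}
Write $x\equiv y$ if $|x|-|y|$ is a multiple of $\tau$, and put $g_n(z):=\Gamma_x(0,z)$ for $|x|=n$. We shall use three simple facts.
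\begin{enumerate}
\item[(a)] If $x\equiv y$, then $\Gamma_x(\lambda,z,\cdot)$ and $\Gamma_y(\lambda,z,\cdot)$ have the same distribution. This follows from {\bf A1}.
\item[(b)] For every $\omega$, as $\lambda\to0$, $\Gamma_x\to g_{|x|}$ locally uniformly on $\C^+$. Indeed, the operators converge on finitely supported vectors, hence in the strong resolvent sense, and the functions $\Gamma_x$ are locally uniformly bounded.
\item[(c)] For $|\lambda|\le1$ and $z$ in a compact set $Q\subset\C^+$, both $\log|\Gamma_x|$ and $\log\Im\Gamma_x$ are bounded in absolute value by $C_Q+2\log(1+|V_x|)$, which is integrable by {\bf A2}. Indeed, by \eqref{eq:rec} and \eqref{eq:imrec},
\[
\Im z\le|\Gamma_x|^{-1}\le|u_{|x|}|+|V_x|+|z|+\frac K{\Im z},
\qquad |\Gamma_x|^2\Im z\le\Im\Gamma_x\le|\Gamma_x| .
\]
\end{enumerate}

At $\lambda=0$ the recursion reads $g_n=M_n(z)(g_{n+1})$, so that $g_0=M(z)(g_0)$, in terms of the M\"obius maps
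\[
M_n(z)(\zeta):=\frac1{u_n-z-K\zeta},\qquad M(z):=M_0(z)\circ\dots\circ M_{\tau-1}(z).
\]
The following standard description of the bands is proved in Appendix~\ref{app:per}.

\begin{proposition}\label{prop:per}
There is a finite union $B$ of bounded open intervals with $\overline B=\Sac(0)$ such that:
\begin{enumerate}
\item Each $g_n$ extends continuously to $\C^+\cup B$, and $\Im g_n>0$ on $B$.
\item For $E\in B$, the only fixed points of $M(E)$ on the Riemann sphere are $g_0(E)$ and $\overline{g_0(E)}$.
\end{enumerate}
\end{proposition}

\subsection{Outline of the argument}

Throughout Sections~\ref{sec:lyap} and~\ref{sec:comp} we fix a compact set $J\subset B$ and arbitrary sequences $\lambda_j\to0$ and $\eta_j\to0$, with $|\lambda_j|\le1$ and $\eta_j>0$. For nowhere vanishing functions $X,Y$ of $(\lambda,z,\omega)$ we write
\[
X\sim Y\qquad\text{if}\qquad
\frac{X(\lambda_j,E+i\eta_j,\omega)}{Y(\lambda_j,E+i\eta_j,\omega)}\longrightarrow1
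\quad\text{in $\Leb\otimes\P$-measure on }J\times\Omega .
\]
This is an equivalence relation, and it respects products and quotients. For all $x\equiv y$ we prove, in this order,
\[
\Im\Gamma_x\sim\Im\Gamma_y,\qquad|\Gamma_x|\sim|\Gamma_y|,\qquad\Gamma_x\sim\Gamma_y .
\]
The last relation says that the forward resolvents are asymptotically radial and periodic. Hence $\Gamma_0$ is an approximate fixed point of $M(E)$ and must converge to $g_0(E)$. Since only ratios occur, we never need to know beforehand that the resolvents stay bounded or stay away from the real axis.

\section{The Lyapunov exponent at weak disorder}\label{sec:lyap}

One lemma on harmonic functions carries information from the interior of $\C^+$ to the vicinity of the real axis. It will be used twice.

\begin{lemma}\label{lem:harm}
Let $h_j\ge0$ be harmonic functions on $\C^+$ which converge locally uniformly to $h$. Suppose that $h$ extends continuously to $\C^+\cup B$ and equals a constant $c$ on $B$. Then
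\[
\limsup_{j\to\infty}\int_Jh_j(E+i\eta_j)\,dE\le c\,\Leb[J].
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the Poisson representation of the non-negative harmonic function $h_j(\cdot+i\eta_j)$ gives
\[
h_j(E+i\eta_j+i\varepsilon)\ge\frac1\pi\int_J\frac{\varepsilon\,h_j(t+i\eta_j)}{(E-t)^2+\varepsilon^2}\,dt .
\]
Take $\delta>0$ so small that $J_\delta:=J+[-\delta,\delta]\subset B$. Integrating over $E\in J_\delta$ and letting $j\to\infty$ yields
\[
\int_{J_\delta}h(E+i\varepsilon)\,dE\ge\frac2\pi\arctan\Big(\frac\delta\varepsilon\Big)\,
\limsup_{j\to\infty}\int_Jh_j(t+i\eta_j)\,dt .
\]
Now let $\varepsilon\downarrow0$, and then $\delta\downarrow0$.
\end{proof}

The first application is to the Lyapunov exponent of~\cite{ASW},
\begin{equation}
\gamma_\lambda(z):=-\frac1{2\tau}\sum_{x\in\mathcal P}\E\log\big(K|\Gamma_x|^2\big),
\end{equation}
where $\mathcal P$ is any forward path of $\tau$ vertices. By (a), the choice of $\mathcal P$ does not matter.

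\begin{proposition}\label{prop:split}
If $y\in\Nb_x$, then $\Im\Gamma_x\sim K|\Gamma_x|^2\,\Im\Gamma_y$.
\end{proposition}

\begin{proof}
Put $r_y:=K|\Gamma_x|^2\Im\Gamma_y/\Im\Gamma_x$ and $\varphi(r):=r-1-\log r\ge0$. By \eqref{eq:imrec} we have $\sum_{y\in\Nb_x}r_y\le K$, and therefore
\[
\frac1K\sum_{y\in\Nb_x}\E\,\varphi(r_y)\le-\frac1K\sum_{y\in\Nb_x}\E\log r_y
=-\E\log\big(K|\Gamma_x|^2\big)+\ell_{|x|}-\ell_{|x|+1}.
\]
Here $\ell_{|x|}:=\E\log\Im\Gamma_x$ is finite by (c) and $\tau$-periodic by (a). Sum this inequality along a path $\mathcal P$ starting at the given vertex. The terms $\ell_n$ cancel, and all terms on the left are non-negative, so
\begin{equation}\label{eq:phi}
0\le\E\,\varphi(r_y)\le2\tau K\,\gamma_\lambda(z).
\end{equation}

By (b), (c) and dominated convergence, the functions $\gamma_{\lambda_j}$ are harmonic and converge locally uniformly to $\gamma_0$. By Proposition~\ref{prop:per}, $\gamma_0$ extends continuously to $B$, where $\Im g_n=K|g_n|^2\Im g_{n+1}>0$. Multiplying these identities over a period shows that $\gamma_0=0$ on $B$. Lemma~\ref{lem:harm} now gives
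\[
\int_J\gamma_{\lambda_j}(E+i\eta_j)\,dE\to0 .
\]
Thus $\varphi(r_y)\to0$ in $L^1(J\times\Omega)$ by \eqref{eq:phi}. Since $\varphi$ is bounded away from zero outside any neighborhood of $1$, it follows that $r_y\sim1$.
\end{proof}

\section{Comparison of moduli and phases}\label{sec:comp}

Proposition~\ref{prop:split} compares the forward neighbors of one vertex with each other. Weak correlation extends the comparison to all equivalent vertices.

\begin{proposition}\label{prop:mod}
If $x\equiv y$, then $\Im\Gamma_x\sim\Im\Gamma_y$ and $|\Gamma_x|\sim|\Gamma_y|$.
\end{proposition}

\begin{proof}
Choose two forward neighbors $v\ne v'$ of a common vertex with $v\equiv x$. At fixed $(\lambda,z)$, the variables $L_a:=\log\Im\Gamma_a$, $a\in\{x,y,v,v'\}$, have a common distribution $\nu$. By {\bf A3}, the joint distribution of $(L_v,L_{v'})$ dominates $\kappa\,\nu\otimes\nu$ on rectangles, and hence on all Borel sets. Comparing $L_x$ and $L_y$ with an independent sample from $\nu$, we find for every $\varepsilon>0$
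\begin{equation}\label{eq:decouple}
\P\big(|L_x-L_y|>2\varepsilon\big)\le2\,\nu\otimes\nu\big\{(s,t):|s-t|>\varepsilon\big\}
\le\frac2\kappa\,\P\big(|L_v-L_{v'}|>\varepsilon\big).
\end{equation}
Proposition~\ref{prop:split} gives $\Im\Gamma_v\sim\Im\Gamma_{v'}$. Integrating \eqref{eq:decouple} over $E\in J$ therefore proves the first claim.

Now apply the first claim to $x,y$ and to forward neighbors $x'\in\Nb_x$, $y'\in\Nb_y$. Together with Proposition~\ref{prop:split} it yields
\[
K|\Gamma_x|^2\sim\frac{\Im\Gamma_x}{\Im\Gamma_{x'}}\sim\frac{\Im\Gamma_y}{\Im\Gamma_{y'}}\sim K|\Gamma_y|^2 .\qedhere
\]
\end{proof}

The phase of $\Gamma_x/\Gamma_y$ is the harmonic conjugate of $\log|\Gamma_x/\Gamma_y|$, so it should be small as well. To prove this we map the ratio into the unit disc.

\begin{proposition}\label{prop:phase}
If $x\equiv y$, then $\Gamma_x\sim\Gamma_y$.
\end{proposition}

\begin{proof}
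With both square roots taken in the first quadrant, let
\[
w:=\frac{\sqrt{\Gamma_x}}{\sqrt{\Gamma_y}},\qquad f:=\frac{w-1}{w+1}.
\]
Then $\Re w>0$, so $f$ is holomorphic in $z$ and $|f|<1$. Since $g_{|x|}=g_{|y|}$, fact (b) shows that $f(\lambda_j,\cdot,\omega)\to0$ locally uniformly for each $\omega$. The non-negative harmonic functions
\[
h_j(z):=1-\Re\E\big[f(\lambda_j,z,\cdot)^2\big]
\]
therefore converge to $1$ locally uniformly. Evaluating the identity $|f|^2=2(\Re f)^2-\Re(f^2)$ at $(\lambda_j,E+i\eta_j)$ and integrating, we obtain
\begin{equation}\label{eq:conj}
\int_J\E\,|f|^2\,dE=2\int_J\E\big[(\Re f)^2\big]\,dE+\int_J\big(h_j(E+i\eta_j)-1\big)\,dE .
\end{equation}
The last term has $\limsup\le0$ by Lemma~\ref{lem:harm} with $c=1$. The first term on the right tends to zero by Proposition~\ref{prop:mod} and bounded convergence, because
\[
|\Re f|=\frac{\big||w|^2-1\big|}{|w+1|^2}\le\bigg|\frac{|\Gamma_x|}{|\Gamma_y|}-1\bigg| .
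\]
Hence $f\to0$ in measure, and $\Gamma_x/\Gamma_y=(1+f)^2/(1-f)^2\sim1$.
\end{proof}

\section{Convergence in measure of the resolvent at the root}

\begin{theorem}\label{thm:meas}
As $\lambda\to0$, $\Gamma_0(\lambda,E+i0,\omega)\to g_0(E)$ in $\Leb\otimes\P$-measure on $B\times\Omega$.
\end{theorem}

\begin{proof}
Since $\Leb[B]<\infty$, it suffices to show that for every compact $J\subset B$ and every sequence $\lambda_j\to0$ the convergence holds on $J\times\Omega$ along a subsequence. Boundary values exist almost everywhere, so we can choose $\eta_j\in(0,1/j)$ such that
\[
\Gamma_0(\lambda_j,E+i\eta_j,\omega)-\Gamma_0(\lambda_j,E+i0,\omega)\to0\quad\text{in measure on }J\times\Omega .
\]
From now on all resolvents are evaluated at $(\lambda_j,E+i\eta_j,\omega)$.

By Proposition~\ref{prop:phase} we may pass to a subsequence along which, for almost every $(E,\omega)$, we have $\Gamma_x/\Gamma_y\to1$ for all $x\equiv y$ with $|x|,|y|\le\tau$. Fix such a point $(E,\omega)$ and a forward path $0=x_0,x_1,\dots,x_\tau$. For $0\le n<\tau$ the recursion \eqref{eq:rec} can be written as
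\begin{equation}\label{eq:approx}
\Gamma_{x_n}=M_n(E)\big(\alpha_n\Gamma_{x_{n+1}}+\beta_n\big),
\end{equation}
where, as $j\to\infty$,
\[
\alpha_n:=\frac1K\sum_{y\in\Nb_{x_n}}\frac{\Gamma_y}{\Gamma_{x_{n+1}}}\to1,
\qquad
\beta_n:=\frac{i\eta_j-\lambda_jV_{x_n}}K\to0 .
\]

Let $\zeta$ be an accumulation point of the numerical sequence $\Gamma_0$ on the Riemann sphere. Along a subsequence with $\Gamma_0\to\zeta$ we also have $\Gamma_{x_\tau}\to\zeta$, because $x_\tau\equiv0$. Taking limits on the sphere in \eqref{eq:approx} for $n=\tau-1,\dots,0$ gives $\zeta=M(E)(\zeta)$. As a limit of points of $\C^+$, the point $\zeta$ cannot be $\overline{g_0(E)}$. So $\zeta=g_0(E)$ by Proposition~\ref{prop:per}. Thus $\Gamma_0\to g_0(E)$ almost everywhere on $J\times\Omega$, and hence in measure.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $B$ and $\Sac(0)$ differ by finitely many points. On $B$ we have $\rho_0=\Im g_0>0$, and by Theorem~\ref{thm:meas}, $\rho_\lambda\to\rho_0$ in measure on $B\times\Omega$.

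1. Almost surely, $\rho_\lambda$ vanishes at almost every energy outside $\Sac(\lambda)$. Consequently
\[
\Leb[I\setminus\Sac(\lambda)]\le\Leb\otimes\P\,\big\{(E,\omega)\in B\times\Omega:\rho_\lambda(E,\omega)=0\big\}\to0,
\]
which is \eqref{eq:main1}.

2. We use Scheff\'e's argument. Let $\mu_\lambda$ be the spectral measure of $H_\lambda(\omega)$ and $\delta_0$. Then $\int_I\rho_\lambda\,dE\le\pi\mu_\lambda(I)$, with equality at $\lambda=0$ by the hypothesis on $I$. Since $|s-t|=2(t-s)^++s-t$,
\begin{equation}\label{eq:scheffe}
\int_I\E\,|\rho_\lambda-\rho_0|\,dE\le2\int_I\E\,(\rho_0-\rho_\lambda)^+\,dE+\pi\big(\E\,\mu_\lambda(I)-\mu_0(I)\big).
\end{equation}
The function $(\rho_0-\rho_\lambda)^+$ tends to zero in measure and is dominated by the integrable function $\rho_0$. So the first term on the right tends to zero. By (b), $\mu_\lambda\to\mu_0$ weakly for every $\omega$, and as $I$ is closed this gives $\limsup\mu_\lambda(I)\le\mu_0(I)$. Since $\mu_\lambda(I)\le1$, Fatou's lemma shows that the second term has $\limsup\le0$. This proves \eqref{eq:main2}.
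\end{proof}

\section{Discussion}

\noindent 1. \emph{The role of the assumptions.} In the proof of Theorem~\ref{thm:meas}, stationarity enters only through (a), the logarithmic moment only through (c), and weak correlation only through \eqref{eq:decouple}. That inequality involves just two branches, as does {\bf A3}. The counting argument in \cite[Section~5]{ASW}, by contrast, invokes a lower bound on the joint distribution of all $K$ branches.

\medskip
\noindent 2. \emph{Scope.} Like the original proof, ours averages over the energy and does not decide whether the ac spectrum is pure. For independent potentials with power moments, the methods of \cite{Klein,FHS,KLW,DS,JL} give more in this respect. We have not considered non-periodic backgrounds, for which \cite[Section~2]{ASW} formulates a conditional stability criterion.

\appendix

\section{The radially periodic background}\label{app:per}

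\begin{proof}[Proof of Proposition~\ref{prop:per}]
The map $M(z)$ is represented by the matrix
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}:=
\begin{pmatrix}0&1\\-K&u_0-z\end{pmatrix}\cdots\begin{pmatrix}0&1\\-K&u_{\tau-1}-z\end{pmatrix}.
\]
Its entries are real polynomials in $z$, its determinant is $K^\tau$, and its trace has degree $\tau$. The finite fixed points of $M(z)$, among them $g_0(z)$, solve
\begin{equation}\label{eq:quad}
c\zeta^2+(d-a)\zeta-b=0 .
\end{equation}
The discriminant is $\Delta=(d-a)^2+4bc=(a+d)^2-4K^\tau$. Hence $B:=\{E\in\R:\Delta(E)<0\}$ is a finite union of bounded open intervals.

Let $E\in B$. Then $c(E)\ne0$, so $\infty$ is not a fixed point, and \eqref{eq:quad} has two non-real conjugate roots. For $z$ near $E$ the roots depend continuously on $z$, and exactly one of them lies in $\C^+$. For $z\in\C^+$ that root is $g_0(z)$. This proves assertion~2, and assertion~1 for $n=0$. A cyclic permutation of the factors does not change $\Delta$, so the same reasoning applies to every $g_n$.

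Since $\Im g_0>0$ on $B$, we have $\overline B\subseteq\Sac(0)$. For almost every $E\notin\overline B$ we have $\Delta(E)>0$, and then all $g_n(E+i0)$ are real by \eqref{eq:quad} and its cyclic versions. By the recursion for the tree re-rooted at $x$, the function $\langle\delta_x,(H_0-z)^{-1}\delta_x\rangle$ is obtained from the $g_n$ by finitely many operations of the form
\[
(F_1,\dots,F_m)\mapsto(u_k-z-F_1-\dots-F_m)^{-1}.
\]
Each operation produces a Stieltjes transform, which has finite boundary values almost everywhere, and these are real wherever those of the $F_i$ are. So no $\delta_x$ has ac spectral mass outside $\overline B$, and $\Sac(0)=\overline B$.
\end{proof}

\section{Non-randomness of the ac spectrum}\label{app:nonrandom}

This known fact serves only to define $\Sac(\lambda)$. We include a proof for completeness.

Fix $\lambda$ and an open interval, and let $A_x$ be the event that $H_\lambda^{\T_x}$ has no ac spectrum in that interval; for measurability see~\cite{CL}. Deleting the edges from $x$ to $\Nb_x$ is a perturbation of finite rank, so the Kato--Rosenblum theorem gives $A_x=\bigcap_{y\in\Nb_x}A_y$. By {\bf A1}, $\P(A_x)$ is a periodic function of $|x|$. It is also non-decreasing, and hence equal to a constant $p$.

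For $y\ne y'$ in $\Nb_x$, both $A_y$ and $A_{y'}$ therefore agree with $A_x$ up to null sets, and {\bf A3} gives
\[
0=\P(A_y\setminus A_{y'})\ge\kappa\,p(1-p).
\]
Thus $p\in\{0,1\}$. Applying this to all intervals with rational endpoints shows that the closed set $\sigma_{\rm ac}(H_\lambda(\omega))$ is almost surely constant.

\end{document}
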